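\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[A converse to Smith theory for Heegaard Floer homology]{A converse to Smith theory for the Heegaard Floer homology of rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lidman and Manolescu proved that the dimension of $\HF$ over $\F_p$, in a given spin$^c$ structure, cannot drop under a regular $p^n$-fold cover of rational homology spheres. We prove the converse: unless the monodromy group is a $p$-group and the coefficients have characteristic $p$, the dimension can drop by an arbitrarily large factor. This follows from a realization theorem, which shows that the Floer homologies of the intermediate covers of a $G$-cover can imitate the cohomologies of the fixed sets of any finite $G$-complex, with an error depending only on $G$. As an application, we show that the L-space condition does not descend along covers one spin$^c$ structure at a time.
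\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:\tilde Y\to Y$ be a covering of oriented rational homology $3$-spheres and let $\mathfrak s$ be a spin$^c$ structure on $Y$. For a field $\F$, we consider the inequality
\begin{equation}\label{eq:smith}
\dim\HF(Y,\mathfrak s;\F)\le\dim\HF(\tilde Y,\pi^*\mathfrak s;\F).
\end{equation}
Lidman and Manolescu \cite[Corollary 1.3]{LM} proved it for $\F=\F_p$ when $\pi$ is regular of degree $p^n$, by applying Smith theory to the Seiberg--Witten Floer spectrum. Inequalities of the same kind are known over $\F_2$ for various double covers, branched and unbranched \cite{Hendricks,LT,Large,HLL,BP}. Bao, Lawson, and Mak \cite{BLM} recently proved one over $\F_p$ in Lagrangian Floer theory, for certain actions of odd prime order $p$.

All of these results need a $p$-group and characteristic $p$. There is a reason to expect more. Boyer, Gordon, and Watson \cite{BGW} asked whether a manifold covered by an L-space is an L-space, as the L-space conjecture predicts, and their question puts no condition on the cover. This led Lidman and Manolescu to ask whether the inequality of ranks holds for arbitrary covers \cite[Question 1.9]{LM}. We determine exactly when \eqref{eq:smith} holds. Recall that the monodromy group of a connected cover is the transitive group of permutations which loops induce on a fiber.

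\begin{thm}\label{thm:main1}
Let $G$ be a finite transitive permutation group and $\F$ be a field. Then \eqref{eq:smith} holds for all covers of rational homology spheres with monodromy group $G$, and all $\mathfrak s$, if and only if either $G$ is trivial, or $G$ is a $p$-group and $\F$ has characteristic $p$.

In every other case, there is a constant $C$ such that, for each $r$, some such cover and spin$^c$ structure satisfy
\[
\dim\HF(\tilde Y,\pi^*\mathfrak s;\F)\le C,\qquad \rk\HF(Y,\mathfrak s;\Z)\ge r.
\]
\end{thm}

The ``if'' part is the theorem of Lidman and Manolescu. The rest comes from a Floer-theoretic analogue of the converses to Smith theory due to Jones \cite{Jones} and Oliver \cite{Oliver}. Given a surjection $\pi_1(Y)\to G$ and a subgroup $H\le G$, we write $Y_H$ for the corresponding cover and $\mathfrak s_H$ for the pullback of $\mathfrak s$. A \textbf{$G$-complex} is a nonempty finite simplicial complex with a simplicial action of $G$. The reduced cohomology of the empty set has dimension one.

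\begin{thm}\label{thm:main2}
Let $G$ be a finite group and $B$ be a rational homology sphere with a surjection $\pi_1(B)\to G$. For every $G$-complex $X$, there exist a rational homology sphere $Y$, a surjection $\pi_1(Y)\to G$, and a spin$^c$ structure $\mathfrak s$ on $Y$ with the following property. Whenever $B_H$ is a rational homology sphere, so is $Y_H$, and for every field $\F$ we have
\[
\left|\dim\HF(Y_H,\mathfrak s_H;\F)-2\dim\tilde H^*(X^H;\F)\right|\le\max_{\mathfrak b\in\mathrm{Spin}^c(B_H)}\dim\HF(B_H,\mathfrak b;\F).
\]
\end{thm}

The right-hand side does not depend on $X$. By a theorem of Cooper and Long \cite{CL}, for any $G$ we can choose $B$ so that every $B_H$ is a rational homology sphere. When $B_H$ is an L-space the error is at most one, which gives the following.

\begin{cor}\label{cor:main3}
For each $r$, there exist a cover $\pi:\tilde Y\to Y$ of rational homology spheres and a spin$^c$ structure $\mathfrak s$ such that
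\[
\HF(\tilde Y,\pi^*\mathfrak s;\Z)\simeq\Z,\qquad\rk\HF(Y,\mathfrak s;\Z)\ge r.
\]
The cover can be taken to be irregular of degree three, or cyclic of any degree $d\ge2$ which is not a prime power. If we only ask that the first group have rank one, it can be taken to be cyclic of any degree $d\ge2$.
\end{cor}

Hence the question of Boyer, Gordon, and Watson cannot be answered affirmatively by treating each spin$^c$ structure separately, as was done for $p$-groups in \cite{LM}. We do not settle their question, since we have no control of the other spin$^c$ structures on $\tilde Y$.

Our starting point is an idea of Kang \cite[Section 4]{Kang}. To compute the equivariant Floer cohomology of Hendricks, Lipshitz, and Sarkar \cite{HLS}, he chooses a Heegaard diagram downstairs whose lift is nice in the sense of Sarkar and Wang \cite{SW}. The holomorphic disks upstairs are then visible polygons, and the deck group acts on an explicit chain complex. We use this idea in reverse, prescribing the equivariant chain complex first and assembling a diagram from polygons afterwards.

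In Section 2, we carry this out for sutured manifolds, and obtain a sutured handlebody whose covers have the Floer homology of the fixed sets $X^H$ in one spin$^c$ structure. In Section 3, we embed the handlebody in the complement of a Seifert surface of a knot, chosen so that its lifts become simpler when any one of them is deleted. In Section 4, we show that a large surgery on this knot proves Theorem \ref{thm:main2}. In Section 5, we deduce Theorem \ref{thm:main1} and Corollary \ref{cor:main3}.

\section{Sutured Floer homology and diagrams of graphs}

We use the sutured Floer homology of Juh\'asz \cite{J1}, over $\Z$.

\begin{defn}
A \textbf{ribbon graph} is a finite connected graph $\Gamma$ with at least three edges and no loops, together with a cyclic order of the edges at each vertex. Multiple edges are allowed. The \textbf{independence complex} $\Ind(\Gamma)$ is the simplicial complex whose simplices are the sets of pairwise nonadjacent vertices.
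\end{defn}

Given a ribbon graph $\Gamma$, we construct a diagram as follows.
\begin{itemize}
\item For each vertex $v$ of valence $n_v$, take an oriented polygon $P_v$ with $2n_v$ corners. Call its corners alternately initial and terminal, and its sides alternately $\alpha$-sides and $\beta$-sides, so that $P_v$ is a domain from the initial corners to the terminal ones. Label the initial corners by the edges at $v$, in their cyclic order.
\item For each edge $e$ joining $v$ and $w$, identify the two corners labelled $e$ to a point $x_e$, so that $P_v$ and $P_w$ occupy opposite quadrants of a crossing. The two $\alpha$-sides at $x_e$ then form an arc $a_e$, and the two $\beta$-sides form an arc $b_e$.
\item Thicken the union of the polygons to an oriented surface $\Sigma_0$, and extend all the arcs past their endpoints to $\partial\Sigma_0$.
\item For each arc, attach a band to $\Sigma_0$ joining its two ends, keeping the surface oriented. This closes $a_e$ and $b_e$ to circles $\alpha_e$ and $\beta_e$ in a surface $\Sigma$.
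\end{itemize}
The intersection points of $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ are the corners of the polygons. Every region other than the $P_v$ meets $\partial\Sigma$, and no two polygons share a side, so this is a balanced diagram. Let $M(\Gamma)$ be its sutured manifold. Each $2$-handle cancels one of the bands, so $M(\Gamma)$ is a handlebody with spine $\Gamma$.

If $\Gamma'\to\Gamma$ is a connected finite cover, with the lifted cyclic orders, then the diagram of $\Gamma'$ covers that of $\Gamma$. Hence $M(\Gamma')$ is the corresponding cover of $M(\Gamma)$; compare \cite{LL}.

For a simplex $I$ of $\Ind(\Gamma)$, possibly empty, define a generator $\mathbf x_I$ by starting from $\mathbf x_\emptyset=\{x_e\}$ and replacing the initial corners of $P_v$ by its terminal corners for every $v\in I$. For any generator $\mathbf y$, let $\epsilon(\mathbf y)\in H_1(M(\Gamma))$ be the difference between the relative spin$^c$ structures of $\mathbf y$ and $\mathbf x_\emptyset$. It vanishes exactly when a domain connects the two generators.

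\begin{prop}\label{prop:graph}
We have $\epsilon(\mathbf y)=0$ if and only if $\mathbf y=\mathbf x_I$ for some $I$. Moreover, let $S\supset\Sigma$ be a compact oriented surface such that every component of $S\backslash\Sigma$ meets $\partial S$. Then $(S,\boldsymbol\alpha,\boldsymbol\beta)$ has no nonzero periodic domain, and its Floer complex in the spin$^c$ structure of $\mathbf x_\emptyset$ is isomorphic to the augmented simplicial cochain complex of $\Ind(\Gamma)$.
\end{prop}

\begin{proof}
In both $\Sigma$ and $S$, a domain avoiding the boundary has the form $\sum c_vP_v$. It is periodic only if every $c_v$ is zero, as we see by looking at the terminal corners. If it connects $\mathbf x_\emptyset$ to $\mathbf y$, then a terminal corner of $P_v$ occurs in $\mathbf y$ with multiplicity $c_v$, and the point $x_e$, for $e$ joining $v$ and $w$, occurs with multiplicity $1-c_v-c_w$. All these multiplicities are $0$ or $1$. So $(c_v)$ is the indicator function of a simplex $I$, and $\mathbf y=\mathbf x_I$.

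The unique domain from $\mathbf x_I$ to $\mathbf x_{I'}$ is $\sum_{v\in I'}P_v-\sum_{v\in I}P_v$. By the index formula of \cite{Lipshitz}, a single polygon has Maslov index $(1-n_v/2)+n_v/4+n_v/4=1$, so this domain has index $|I'|-|I|$. It is nonnegative and of index one precisely when $I'=I\cup\{v\}$ with $v\notin I$.

In that case the domain is the embedded polygon $P_v$, and it contains no coordinate of either generator apart from its corners. Such a domain has holomorphic count $\pm1$ \cite[Lemma 9.11]{Rasmussen}. Indeed, identify both $P_v$ and the strip with the upper half-plane. A holomorphic representative is then a real rational function preserving the half-plane, with simple zeros at one set of corners and simple poles at the other. Since the two sets interlace, such a function exists, and it is unique up to a positive scalar.

Thus the differential agrees with the simplicial coboundary up to signs. The ratios of the signs form a $\{\pm1\}$-valued $1$-cochain on the cubical complex $\bigcup_I[0,1]^I$. Both differentials square to zero, so this cochain is a cocycle. The cubical complex is star-shaped, so the cochain is a coboundary. Changing the signs of some generators therefore identifies the two complexes.
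\end{proof}

Independence complexes appear in a similar way in extreme Khovanov homology \cite{GMS}. The next proposition is an equivariant version of the fact that every suspension is homotopy equivalent to the independence complex of a bipartite graph \cite{NR}.

\begin{prop}\label{prop:fixed}
For every $G$-complex $X$, there exist a ribbon graph $\Gamma$ and a surjection $\pi_1(\Gamma)\to G$ such that, for every $H\le G$ and every field $\F$,
\[
\tilde H^*(\Ind(\Gamma_H);\F)\simeq\tilde H^{*-1}(X^H;\F).
\]
\end{prop}

\begin{proof}
We may assume that $X$ is not a simplex, by subdividing it or, if it is a point, replacing it by a path of two edges with the trivial action. Let $\mathcal V$ be the set of vertices of $X$ and $\mathcal S$ be the set of its simplices, including the empty one. Let $\hat\Gamma$ be the bipartite graph on $(\mathcal V\times G)\sqcup(\mathcal S\times G)$ in which $(u,\sigma)$ is joined to $(\tau,\sigma')$ when $u\notin\tau$. It is connected, since the empty simplex contains no vertex and no simplex contains every vertex. The diagonal action of $G$ preserves the two sides and is free. Put $\Gamma=\hat\Gamma/G$, with any cyclic orders, so that $\Gamma_H=\hat\Gamma/H$.

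The sides of $\Gamma_H$ are $\mathcal A=(\mathcal V\times G)/H$ and $\mathcal B=(\mathcal S\times G)/H$. The vertices $[u,\sigma]$ and $[\tau,\sigma']$ are nonadjacent exactly when the orbit $Hu$ is contained in $\tau$. For $A\subset\mathcal A$, let $q(A)$ be the union of the orbits $Hu$ with $[u,\sigma]\in A$. Let $\Delta$ be the simplicial complex of those $A$ for which $q(A)\in\mathcal S$. Then $A\in\Delta$ if and only if some vertex of $\mathcal B$ is adjacent to no vertex of $A$.

In the augmented chain complex of $\Ind(\Gamma_H)$, the simplices $I$ with $I\cap\mathcal A\in\Delta$ span a subcomplex. Filter it by $|I\cap\mathcal A|$. The quotients are sums of augmented chain complexes of nonempty simplices, so the subcomplex is acyclic. The quotient complex is the chain complex of the full simplex on $\mathcal A$ relative to $\Delta$. Hence $\tilde H_*(\Ind(\Gamma_H))\simeq\tilde H_{*-1}(\Delta)$.

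Finally, $q$ is an order-preserving map from the nonempty faces of $\Delta$ to the nonempty $H$-invariant simplices of $X$. The preimage of the set of faces of an invariant simplex $\tau$ is the face poset of the full simplex on $(\tau\times G)/H$, which is contractible. By Quillen's fiber lemma \cite[Proposition 1.6]{Quillen}, $q$ is a homotopy equivalence. The order complex of its target is the fixed set of $H$ in the barycentric subdivision of $X$. Therefore $\Delta\simeq X^H$.
\end{proof}

\section{Books around a sutured handlebody}

Throughout this section, $M=M(\Gamma)$ is embedded in a closed connected oriented $3$-manifold $W$.

\begin{defn}
A \textbf{book around $M$} is a link $J\subset W\backslash M$ with a Seifert surface $R$, disjoint from $M$, whose complementary sutured manifold is $M\cup(T\times[0,1])$. Here $T$ is a compact connected surface with $\partial T=\partial\Sigma\sqcup J$, and $T\times[0,1]$ is attached along the sutures of $M$. We orient $R$ so that the vertical vector field is negatively transverse to it.
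\end{defn}

The complement of $R$ has the diagram $(\Sigma\cup T,\boldsymbol\alpha,\boldsymbol\beta)$, and $R$ is connected. The manifold $W\backslash M$ consists of $T\times[0,1]$, a collar of $R$, and a neighborhood of $J$. So every link in $W\backslash M$ can be isotoped into the collar, without meeting $M$. As $M$ is a neighborhood of a graph, it follows that $\pi_1(R)\to\pi_1(W)$ is surjective.

Away from $M$, a book looks like an ordinary open book. The usual operations on open books \cite{Gabai,Harer} therefore apply to it, and we need four of them. The first three change neither $W$ nor the embedding of $M$.

\subsection*{Local sums}
We can take the connected sum of $J$ with a fibered link in a small ball. This replaces $R$ and $T$ by their boundary connected sums with the fiber surface.

\subsection*{Plumbings}
We can plumb a Hopf band to $R$ along a properly embedded arc $a$. This attaches a band to both $R$ and $T$ at the endpoints of $a$. The core of the new band is homotopic to $a$ in $W$.

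\subsection*{Twists}
Suppose that $J$ is a knot, and choose a properly embedded arc $a\subset R$ and a sign. In suitable coordinates on a ball around $a$, the surface $R$ is the half-twisted band, with cocore $a$, at a braid crossing of the chosen sign. We can replace this crossing by $2k+1$ crossings of the same sign, and the band by $2k+1$ parallel bands. This is a sequence of $2k$ plumbings, the first of them along $a$, and it raises the genus of $R$ by $k$. It changes $J$ by $k$ full twists along a circle bounding a disk which meets $J$ twice, with equal signs. For $k=1$ it is a crossing change.

\subsection*{Page surgeries}
We can perform $\pm1$-surgery on a simple closed curve in $R$, relative to the surface framing. This amounts to regluing along $R$ by a Dehn twist, so the surgered manifold again has a book around $M$.

\medskip
The following lemma adapts the standard method of placing links on fiber surfaces \cite{Lyon,Harer}.

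\begin{lem}\label{lem:page}
Suppose that a book around $M$ is given.
\begin{enumerate}
\item After local sums, any framed knot in $W\backslash M$ is isotopic in $W\backslash M$ to a curve on $R$ with its surface framing.
\item After local sums, any finite collection of paths in $W$ with distinct endpoints on $J$ is homotopic, relative to the endpoints, to a collection of disjoint properly embedded arcs in $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P\subset S^3$ be the standard punctured torus, that is, the plumbing of two flat unknotted annuli. It lies on a fiber surface. To see this, start with the plumbing of two positive Hopf bands, and take the boundary connected sum with a negative Hopf band at the edge of each. Joining each positive core to the adjacent negative core gives two unknots of surface framing zero which meet once, and their neighborhood is $P$.

Now move the given knot into the collar of $R$, and add kinks until the blackboard framing of its projection to $R$ is the given framing. Attach a small unknotted tube to $R$ at each crossing, to carry the overstrand. The framed knot then lies on the tubed surface. Sliding the tubes to $\partial R$, we see that this surface is isotopic in $W\backslash M$ to the boundary connected sum of $R$ with local copies of $P$. That is a subsurface of the result of local sums, which proves (1).

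For (2), homotope the paths to immersed arcs in $R$, using the surjectivity of $\pi_1(R)\to\pi_1(W)$. Then remove the double points with tubes in the same way.
\end{proof}

\begin{prop}\label{prop:book}
Every embedding $M\subset W$ admits a book in which $J$ is a null-homotopic knot.
\end{prop}

\begin{proof}
Choose a connected $T$ with $\partial T=\partial\Sigma\sqcup S^1$. The surfaces $R_\pm$ of $M\cup(T\times[0,1])$ are connected, have one boundary component, and have the same Euler characteristic. Gluing them through a collar and filling in a solid torus gives a book around $M$ in some closed manifold $W'$.

The complements of $M$ in $W'$ and in $W$ are connected oriented manifolds with the same boundary. By the relative Lickorish--Wallace theorem \cite{Roberts}, they differ by integral surgery on a link in the interior. By Lemma \ref{lem:page}(1), we can perform these surgeries one at a time as page surgeries. So $W$ has a book around $M$. Plumbing along arcs which join different components of $J$, we make $J$ a knot.

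Since $J$ bounds $R$, it represents a product of commutators in $\pi_1(W)$. Given $u,w\in\pi_1(W)$, use Lemma \ref{lem:page}(2) to represent them by disjoint arcs whose endpoints alternate along a short interval of $J$, and plumb along both. The new surface is abstractly the boundary connected sum of $R$ and a punctured torus, whose two bands are homotopic to the arcs. So the class of $J$ is multiplied by a commutator of $u^{\pm1}$ and $w^{\pm1}$, with signs depending only on the order of the endpoints. Every commutator arises in this way, so finitely many such steps make $J$ null-homotopic.
\end{proof}

Now fix a surjection $\pi_1(W)\to G$. If $J$ is null-homotopic, its preimage in $W_H$ consists of null-homotopic knots $J_x$, indexed by $x\in H\backslash G$. An arc with endpoints on $J$ has a \textbf{type} $\sigma\in G$, such that its lifts join $J_x$ to $J_{x\sigma}$ for each $H$ and $x$. In the same way, a crossing change of $J$ has a type. We write $R_H$ and $T_H$ for the preimages of $R$ and $T$.

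\begin{defn}
A book around $M$ is \textbf{adapted} if $J$ is a null-homotopic knot, $R$ has genus $g\ge2$, and the following conditions hold for every $H\le G$.
\begin{enumerate}
\item[(A1)] The surface $T_H$ is connected.
\item[(A2)] The knots $J_x$ have pairwise linking numbers zero.
\item[(A3)] For any $x\ne y$, the knot $J_x$ bounds a surface of genus at most $g-1$ which is disjoint from every $J_z$ with $z\ne x,y$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:adapted}
Every embedding $M\subset W$ admits an adapted book.
\end{prop}

\begin{proof}
Start with the book of Proposition \ref{prop:book}. Finitely many crossing changes turn $J$ into an unknot in a ball, whose lifts are unlinked. The effect of a crossing change on the linking numbers of the lifts depends only on its sign and its type. By Lemma \ref{lem:page}(2), we can perform twists with $k=1$ having the same signs and types. This gives a book satisfying (A2).

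Apply Lemma \ref{lem:page}(2) again to find disjoint arcs $a_\sigma^+$ and $a_\sigma^-$ of type $\sigma$, for every $\sigma\in G$. Call the knot at this stage $J^0$, and the genus of its Seifert surface $g_0$. Now twist $k$ times positively along each $a_\sigma^+$ and $k$ times negatively along each $a_\sigma^-$. We obtain a null-homotopic knot $J$, whose Seifert surface has genus
\[
g=g_0+2k|G|.
\]
The changes in the linking numbers cancel in pairs, so (A2) still holds. We have added bands of every type to $T$, so (A1) holds. It remains to prove (A3) for large $k$.

Fix $H$ and $x\ne y$. Let $U\subset W_H$ be the exterior of the knots $J_z^0$ with $z\ne y$ and of all lifts $c$ of the twisting circles. The twists are $\mp1/k$-surgeries on the circles $c$. By (A2), $J_x^0$ bounds a surface disjoint from the other $J_z^0$; let $F\in H_2(U,\partial U)$ be its class. Let $D_c\in H_2(U,\partial U)$ be the class of the twisting disk of $c$, and let $\ell_c\in\{0,1,2\}$ be the number of strands of $J_x^0$ through that disk. Consider
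\[
F_k=F+k\sum_c\pm\ell_cD_c,
\]
with the signs chosen so that the boundary of $F_k$ on the torus around $c$ is $\ell_c$ times the surgery slope. The circles coming from $a_\sigma^+$ and $a_\sigma^-$ receive opposite signs, so their contributions to the boundary on each $J_z^0$ cancel. Thus $F_k$ has one longitude as its boundary on $J_x^0$, and no boundary on the other $J_z^0$.

We estimate the Thurston norm \cite{Thurston} of $F_k$. Each $D_c$ is represented by a disk with at most two punctures, so $\|D_c\|\le1$. There are $2|G|$ twisting disks in $W$, each pierced by two strands, so $\sum_c\ell_c=4|G|$. If $x\sigma=y$, then each of $a_\sigma^\pm$ has a lift joining $J_x^0$ to $J_y^0$. For the two corresponding circles we have $\ell_c=1$ and $\|D_c\|=0$, because $J_y^0$ was not removed from $U$. Hence
\[
\|F_k\|\le\|F\|+k(4|G|-2).
\]
Take a norm-minimizing representative whose boundary curves on each torus are parallel and coherently oriented. Cap it off in the surgery solid tori, and discard closed components. We get a Seifert surface for $J_x$, disjoint from every $J_z$ with $z\ne x,y$, of genus at most
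\[
\tfrac12(\|F\|+1)+2k|G|-k.
\]
Since $F$ does not depend on $k$, this is at most $g-1$ for large $k$. There are finitely many triples $(H,x,y)$, so one value of $k$ works for all of them.
\end{proof}

\section{The $\HF$ of surgeries on lifted knots}

In this section, coefficients are in an arbitrary field $\F$. We begin by stating the results that we quote.

Let $K$ be a null-homologous knot in a closed oriented $3$-manifold $V$, with a Seifert surface $F$ of genus $h\ge1$. Alexander gradings are measured using $[F]$, and $\hat F$ denotes $F$ capped off in the trace of a surgery. Fix $\mathfrak v\in\mathrm{Spin}^c(V)$. For $N\ge0$ and $s\in\Z$, extend $\mathfrak v$ over the trace of $N$-surgery so that $\langle c_1,[\hat F]\rangle=2s-N$. We write $\mathfrak v_s$ for the restriction of this structure to $V_N(K)$.

\begin{enumerate}
\item[(F1)] \textbf{Adjunction} \cite[Theorem 7.1]{OSprop}, \cite[Theorem 5.1]{OSknot}. If $|\langle c_1(\mathfrak v),[S]\rangle|>2g(S)-2$ for a closed connected oriented surface $S\subset V$ of positive genus, then $\HF(V,\mathfrak v)=0$. Also, $\HFK(V,K,\mathfrak v,j)=0$ for $|j|>h$.

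\item[(F2)] \textbf{Integer surgeries} \cite[Theorem 9.19]{OSprop}; see \cite[Theorem 3.1]{OSint} and \cite[Section 3]{Ni} for general $V$. For $N>0$, there is an exact triangle
\[
\cdots\to\bigoplus_{j\equiv s\ (\mathrm{mod}\ N)}\HF(V_0(K),\mathfrak v_j)\to\HF(V_N(K),\mathfrak v_s)\to\HF(V,\mathfrak v)\to\cdots.
\]

\item[(F3)] \textbf{Large surgeries} \cite[Theorem 4.4]{OSknot}. Let $C=CFK^\infty(V,K,\mathfrak v)$. For fixed $s$ and all sufficiently large $N$, the group $\HF(V_N(K),\mathfrak v_s)$ is the homology of $C\{\max(i,j-s)=0\}$.

\item[(F4)] \textbf{Decomposition} \cite[Theorems 1.3 and 1.5]{J2}, \cite[Proposition 5.4]{J3}. Let $M^+$ be the sutured manifold complementary to $F$, with its vertical vector field negatively transverse to $F$. A vector field representing a relative spin$^c$ structure $\xi$ on $M^+$ glues up to a vector field on the exterior of $K$. Its spin$^c$ structure extends uniquely to a structure $\bar\xi$ on $V$. The map $\xi\mapsto\bar\xi$ is affine over $H_1(M^+)\to H_1(V)$, and
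\[
\HFK(V,K,\mathfrak v,h)\simeq\bigoplus_{\bar\xi=\mathfrak v}SFH(M^+,\xi).
\]
\end{enumerate}

\begin{rem*}
When $b_1>0$, these groups depend on a coherent system of orientations. Statements (F1), (F3), and (F4) hold for every system. In (F2) we can prescribe the system on $V_N(K)$, by twisting the triangle with a local system of signs. We only use the statements in this form. The sutured manifolds to which we apply (F4) have no periodic domains, so their systems are unique up to equivalence.
\end{rem*}

\begin{lem}\label{lem:large}
For all sufficiently large $N$, we have
\[
\left|\dim\HF(V_N(K),\mathfrak v_{h-1})-2\dim\HFK(V,K,\mathfrak v,h)\right|\le\dim\HF(V,\mathfrak v).
\]
\end{lem}

\begin{proof}
Let $A^+=C\{\max(i,j-h+1)\ge0\}$ and $B^+=C\{i\ge0\}$. The projection $A^+\to B^+$ is surjective, and its kernel is $C\{i<0,\ j\ge h-1\}$. By (F1), the homology of $C\{(i,j)\}$ vanishes when $j-i>h$. So the kernel is quasi-isomorphic to its subcomplex $C\{i<0,\ j=h-1\}$, whose homology is $\HFK(V,K,\mathfrak v,h)$. This subcomplex of $A^+$ is annihilated by $U$. Hence the mapping cone of the projection has homology $\HFK(V,K,\mathfrak v,h)$, on which $U$ acts as zero.

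The map $U$ is surjective on $A^+$ and $B^+$, with kernels $\hat A=C\{\max(i,j-h+1)=0\}$ and $\hat B=C\{i=0\}$. It follows that the homology of the cone of $\hat A\to\hat B$ has dimension $2\dim\HFK(V,K,\mathfrak v,h)$. The inequality now follows from (F3) and the exact triangle of this cone.
\end{proof}

We now construct the manifold in Theorem \ref{thm:main2}. Let $\Gamma$ be given by Proposition \ref{prop:fixed}, and put $M=M(\Gamma)$, so that $M_H=M(\Gamma_H)$.

\begin{lem}\label{lem:separate}
There exist a connected sum $W$ of $B$ with lens spaces, and an embedding $M\subset W$ compatible with the maps to $G$, such that the following holds for every $H$. The cover $W_H$ is a connected sum of $B_H$ with lens spaces, and every nonzero class $\epsilon(\mathbf y)\in H_1(M_H)$ has nonzero image in $H_1(W_H)$.
\end{lem}

\begin{proof}
Choose a spanning tree of $\Gamma$. The remaining edges give a free basis $\gamma_1,\dots,\gamma_b$ of $\pi_1(\Gamma)$. Let $W$ be the connected sum of $B$ and $b$ copies of $L(n,1)$, and let $t_i$ generate the fundamental group of the $i$th copy. Map $\pi_1(W)$ to $G$ by killing the $t_i$. Choose $u_i\in\pi_1(B)$ with the same image in $G$ as $\gamma_i$. Embed the handlebody $M$, preserving orientation, so that $\gamma_i$ is sent to $u_it_i$.

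If $d=[G:H]$, then $W_H$ is the connected sum of $B_H$ and $bd$ copies of $L(n,1)$. The composition
\[
H_1(\Gamma_H)\to H_1(W_H)\to(\Z/n)^{bd}
\]
records, modulo $n$, the coefficients of a cycle on the $bd$ edges outside the preimage of the tree. These coefficients determine the cycle. There are finitely many classes $\epsilon(\mathbf y)$, so it suffices to take $n$ larger than the absolute values of all their coefficients.
\end{proof}

Choose an adapted book $(J,R)$ around $M\subset W$, of genus $g$, and put $s=g-1$. Let $\xi$ be the relative spin$^c$ structure of $\mathbf x_\emptyset$ on the complement of $R$, and let $\mathfrak w=\bar\xi\in\mathrm{Spin}^c(W)$. For a large integer $N$, define
\[
Y=W_N(J),\qquad\mathfrak s=\mathfrak w_s.
\]
The meridian and the longitude of $J$ map trivially to $G$, so we have a surjection $\pi_1(Y)\to G$.

Fix $H$ such that $B_H$, and hence $W_H$, is a rational homology sphere. Write $J_1,\dots,J_d$ for the lifts of $J$. By (A2), each $J_i$ has a Seifert surface $F_i$ disjoint from the other lifts, and its Seifert framing agrees with the framing given by $R_H$.

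For $\omega\in\{0,N,\infty\}^d$, let $V_\omega$ be the result of $\omega_i$-surgery on each $J_i$. Extend $\mathfrak w_H$ over the trace of these surgeries so that
\[
\langle c_1,[\hat F_i]\rangle=2s-\omega_i\qquad\text{whenever }\omega_i\ne\infty,
\]
and let $\mathfrak w_\omega$ be the restriction to $V_\omega$. Put
\[
\delta(\omega)=\dim\HF(V_\omega,\mathfrak w_\omega).
\]
The trace of $(N,\dots,N)$-surgery covers the trace of $N$-surgery on $J$, and each $[\hat F_i]$ maps to $[\hat R]$. Therefore
\begin{equation}\label{eq:cover}
(Y_H,\mathfrak s_H)=(V_{(N,\dots,N)},\mathfrak w_{(N,\dots,N)}).
\end{equation}
In particular, $H_1(Y_H)\simeq H_1(W_H)\oplus(\Z/N)^d$ is finite.

\begin{lem}\label{lem:mixed}
If $\omega$ has both an entry $0$ and an entry $\infty$, then $\delta(\omega)=0$.
\end{lem}

\begin{proof}
Suppose that $\omega_x=0$ and $\omega_y=\infty$. The surface given by (A3) caps off to a closed surface in $V_\omega$, homologous to $\hat F_x$. After adding trivial handles, we may assume that its genus is exactly $g-1$. The class $c_1(\mathfrak w_\omega)$ evaluates to $2g-2$ on it, so (F1) applies.
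\end{proof}

Now let $V=V_{(0,\dots,0,\infty)}$, and let $\mathfrak v$ be the corresponding spin$^c$ structure. In $V$, the surface $R_H$ caps off to a Seifert surface $\bar R$ for $J_d$. It is connected, and its genus is $h=d(g-1)+1$.

\begin{lem}\label{lem:top}
With the Alexander grading given by $\bar R$, we have
\[
\dim\HFK(V,J_d,\mathfrak v,h)=\dim\tilde H^*(X^H;\F).
\]
\end{lem}

\begin{proof}
The complement of $\bar R$ has the diagram of $\Gamma_H$, enlarged by $T_H$ with the boundary circles $J_1,\dots,J_{d-1}$ capped off. By (A1), the added surface is connected and still meets the boundary. So Proposition \ref{prop:graph} applies to this diagram. Let $\xi'$ be the relative spin$^c$ structure of its generator $\mathbf x_\emptyset$.

We claim that $\bar\xi'=\mathfrak v$. The generator $\mathbf x_\emptyset$ of $\Gamma_H$ is the preimage of the generator $\mathbf x_\emptyset$ of $\Gamma$. So $\xi'$ is represented by the lift of a vector field representing $\xi$, extended vertically over the caps. It follows that $\bar\xi'$ and $\mathfrak v$ agree on the exterior of $J_1\cup\dots\cup J_d$. Since $J_d$ is null-homologous, they differ by a combination of the cores of the $d-1$ surgery solid tori. It therefore suffices to compare their Chern classes on $\hat F_i$ for $i<d$.

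On the complement of $J_d$, the vector field representing $\bar\xi'$ is lifted from a vector field on $W_0(J)$ which is negatively transverse to $\hat R$. The class $[\hat F_i]$ maps to the generator $[\hat R]$ of $H_2(W_0(J))$. Hence
\[
\langle c_1(\bar\xi'),[\hat F_i]\rangle=-\chi(\hat R)=2s=\langle c_1(\mathfrak v),[\hat F_i]\rangle,
\]
which proves the claim.

By (F4), the knot Floer group is computed by the generators $\mathbf y$ for which $\epsilon(\mathbf y)$ maps to zero in $H_1(V)$. The map $H_1(M_H)\to H_1(W_H)$ factors through $H_1(V)\simeq H_1(W_H)\oplus\Z^{d-1}$. So by Lemma \ref{lem:separate}, these are exactly the generators with $\epsilon(\mathbf y)=0$. The result now follows from Propositions \ref{prop:graph} and \ref{prop:fixed}.
\end{proof}

We can now prove the realization theorem.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
For each of the finitely many subgroups $H$ under consideration, the pair $(V,J_d)$ and the surfaces $F_i$ do not depend on $N$. Choose $N$ so large that, for all these $H$, Lemma \ref{lem:large} applies to $J_d\subset V$ and $N-s>g(F_i)$ for all $i$.

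Fix $H$, and write $t=\dim\tilde H^*(X^H;\F)$. In the trace of $(0,\dots,0,N)$-surgery, the capped-off surface $\bar R$ represents $\sum_i[\hat F_i]$. The Chern class of our extension of $\mathfrak w_H$ evaluates on it to $2ds-N=2(h-1)-N$. So $\mathfrak w_{(0,\dots,0,N)}=\mathfrak v_{h-1}$, and Lemmas \ref{lem:large} and \ref{lem:top} give
\begin{equation}\label{eq:start}
|\delta(0,\dots,0,N)-2t|\le\delta(0,\dots,0,\infty).
\end{equation}
We claim that
\begin{equation}\label{eq:goal}
|\delta(N,\dots,N)-2t|\le\delta(\infty,\dots,\infty).
\end{equation}
For $d=1$ this is \eqref{eq:start}, so suppose that $d\ge2$.

Apply (F2) to one knot $J_i$, keeping the other entries of $\omega$ fixed. By (F1) and our choice of $N$, only the summand $j=s$ can be nonzero. So the three groups obtained by setting $\omega_i=0,N,\infty$ form an exact triangle. Lemma \ref{lem:mixed} then has the following consequences.
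\begin{itemize}
\item If some other entry is $0$, then changing $\omega_i$ from $0$ to $N$ does not change $\delta$.
\item If some other entry is $\infty$, then changing $\omega_i$ from $N$ to $\infty$ does not change $\delta$.
\end{itemize}
Lemma \ref{lem:mixed} also shows that the right-hand side of \eqref{eq:start} is zero. Hence
\[
\delta(0,N,\dots,N)=\delta(0,\dots,0,N)=2t,\qquad\delta(\infty,N,\dots,N)=\delta(\infty,\dots,\infty).
\]
The triangle for $J_1$, with all other entries equal to $N$, now gives \eqref{eq:goal}.

By \eqref{eq:cover}, we have $\delta(N,\dots,N)=\dim\HF(Y_H,\mathfrak s_H)$. Also $\delta(\infty,\dots,\infty)=\dim\HF(W_H,\mathfrak w_H)$. Since $W_H$ is a connected sum of $B_H$ with lens spaces, the K\"unneth formula shows that this equals $\dim\HF(B_H,\mathfrak b)$ for some $\mathfrak b$. This proves the theorem.
\end{proof}

\section{Application: the covers which satisfy a Smith inequality}

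It remains to choose the complex $X$. Let $G$ be a nontrivial finite transitive permutation group and $H$ be a point stabilizer. Then $H\neq G$, and $H$ contains no nontrivial normal subgroup of $G$. The counting argument in the following lemma is due to Dress \cite{Dress}.

\begin{lem}\label{lem:burnside}
Suppose that $\F$ has characteristic zero, or that it has characteristic $p$ and $G$ is not a $p$-group. Then there is a $G$-complex $X$ with a fixed vertex such that
\[
\tilde H^*(X^H;\F)=0,\qquad\tilde H^*(X^G;\Z)\simeq\Z^2.
\]
If $|G|$ is not a prime power, we can arrange that $\tilde H^*(X^H;\Z)=0$.
\end{lem}

\begin{proof}
For a proper subgroup $L<G$, put $n_L=|(G/L)^H|$. We have $n_H>0$. We claim that, if $G$ is not a $p$-group, then some $n_L$ is prime to $p$.

Let $H_0$ be the smallest normal subgroup of $H$ whose quotient is a $p$-group. Choose $L$ so that $L/H_0$ is a Sylow $p$-subgroup of $N_G(H_0)/H_0$. If $L=G$, then $H_0$ is normal in $G$, hence trivial, and $G$ is a $p$-group. So $L$ is proper. The group $H_0$ has no nontrivial $p$-group quotient, so it is characteristic in $L$. Thus $N_G(L)\le N_G(H_0)$, and $[N_G(L):L]$ is prime to $p$. The $p$-groups $H/H_0$ and $L/H_0$ both act on $(G/L)^{H_0}$, so
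\[
n_L\equiv|(G/L)^{H_0}|\equiv|(G/L)^L|=[N_G(L):L]\pmod p.
\]
This proves the claim.

Hence there exist finite $G$-sets $S_+$ and $S_-$ without fixed points such that $m=|S_+^H|-|S_-^H|$ is nonzero in $\F$. If $|G|$ is not a prime power, then the numbers $n_L$ have no common factor, and we can take $m=1$.

Embed $S_+\sqcup S_-$ equivariantly in a sum $E$ of copies of the real regular representation, and let $S^E$ be the one-point compactification of $E$. Define an equivariant map $f:S^E\to S^E$ as follows. Take small open balls of equal radius around the points of $S_+\sqcup S_-$, and send their complement to $\infty$. Map each ball onto $E$ by a translation followed by a radial expansion. On the balls around $S_-$, compose with the reflection along a fixed nonzero vector of $E^G$.

Then $f$ has degree $m$ on the sphere $(S^E)^H$, and it is constant on the sphere $(S^E)^G$. Let $X$ be the mapping cone of an equivariant simplicial approximation to $f$. Its fixed sets are the mapping cones of the maps on fixed spheres, so $X$ has the required properties.
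\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
There is nothing to prove if $G$ is trivial. Suppose that $G$ is a $p$-group and $\F$ has characteristic $p$. There is a chain of subgroups from $H$ to $G$, each normal of index $p$ in the next. So the cover is a composition of regular $p$-fold covers of rational homology spheres, and \eqref{eq:smith} follows from \cite[Corollary 1.3]{LM}.

Now suppose that we are in any other case. By \cite{CL}, $G$ acts freely on a rational homology sphere, and the action preserves orientation by the Lefschetz theorem. Let $B$ be the quotient. By transfer, every intermediate cover of $B$ is a rational homology sphere. Let $X_r$ be the wedge of $r$ copies of the complex in Lemma \ref{lem:burnside}, and apply Theorem \ref{thm:main2} to $B$ and $X_r$. The cover $Y_H\to Y$ has monodromy group $G$, and we have
\[
\dim\HF(Y_H,\mathfrak s_H;\F)\le\dim\HF(B_H;\F),\qquad\dim\HF(Y,\mathfrak s;\mathbb Q)\ge4r-\dim\HF(B;\mathbb Q).
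\]
Since $B$ does not depend on $r$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main3}]
For a cyclic cover of degree $d$, take $B=L(d,1)$ and $H=1$, so that $B_H=S^3$. For an irregular cover of degree three, take $B=\mathbb{RP}^3\#\mathbb{RP}^3$, and map the two generators of $\pi_1(B)$ to distinct transpositions in $S_3$. If $H$ is a point stabilizer, then $B_H$ is again $\mathbb{RP}^3\#\mathbb{RP}^3$. In both cases, the error terms in Theorem \ref{thm:main2} for $G$ and for $H$ are equal to one, over every field.

Take $X_r$ as in the preceding proof, so that $\HF(Y,\mathfrak s;\Z)$ has rank at least $4r-1$. If $|G|$ is not a prime power, we may assume that $X_r^H$ is acyclic over $\Z$. Then $\HF(Y_H,\mathfrak s_H)$ has dimension at most one over every field. Its Euler characteristic is $\pm1$, so it is isomorphic to $\Z$. For an arbitrary $d\ge2$, we may assume that $X_r^H$ is acyclic over $\mathbb Q$, and the same argument shows that the group has rank one.
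\end{proof}

\begin{rem*}
In the two smallest degrees, the complexes can be written down directly. For $S_3$, take a wedge of copies of the suspension of three points, permuted by the group. The fixed set of a transposition is a tree, while the fixed set of $S_3$ is a finite set of any desired size greater than one. For $\Z_2$, take a wedge of copies of $\mathbb{RP}^2$, each with a reflection fixing a circle and a point. This complex is rationally acyclic. In the resulting double covers, all but at most two of the dimensions required by the inequality of Lidman and Manolescu over $\F_2$ are supplied by $2$-torsion and the single free summand.
\end{rem*}

\begin{thebibliography}{99}

\bibitem{BLM} E. Bao, T. Lawson, and C. Y. Mak, \emph{Localization of Lagrangian Floer homology for $\Z_p$-actions}, arXiv:2610.14468.

\bibitem{BP} T. Bates and A. Parikh, \emph{A note on the knot Floer homology of freely 2-periodic knots and their quotients}, arXiv:2606.21834.

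\bibitem{BGW} S. Boyer, C. McA. Gordon, and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013).

\bibitem{CL} D. Cooper and D. D. Long, \emph{Free actions of finite groups on rational homology 3-spheres}, Topology Appl. 101 (2000).

\bibitem{Dress} A. Dress, \emph{A characterisation of solvable groups}, Math. Z. 110 (1969).

\bibitem{Gabai} D. Gabai, \emph{The Murasugi sum is a natural geometric operation}, Contemp. Math. 20 (1983).

\bibitem{GMS} J. Gonz\'alez-Meneses, P. M. G. Manch\'on, and M. Silvero, \emph{A geometric description of the extreme Khovanov cohomology}, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018).

\bibitem{Harer} J. Harer, \emph{How to construct all fibered knots and links}, Topology 21 (1982).

\bibitem{Hendricks} K. Hendricks, \emph{A rank inequality for the knot Floer homology of double branched covers}, Algebr. Geom. Topol. 12 (2012).

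\bibitem{HLL} K. Hendricks, T. Lidman, and R. Lipshitz, \emph{Rank inequalities for the Heegaard Floer homology of branched covers}, arXiv:2007.03023.

\bibitem{HLS} K. Hendricks, R. Lipshitz, and S. Sarkar, \emph{A flexible construction of equivariant Floer homology and applications}, J. Topol. 9 (2016).

\bibitem{Jones} L. Jones, \emph{The converse to the fixed point theorem of P. A. Smith: I}, Ann. of Math. 94 (1971).

\bibitem{J1} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. 6 (2006).

\bibitem{J2} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. 12 (2008).

\bibitem{J3} A. Juh\'asz, \emph{The sutured Floer homology polytope and taut depth-one foliations}, Geom. Topol. 14 (2010).

\bibitem{Kang} S. Kang, \emph{$\Z_2$-equivariant Heegaard Floer cohomology of knots in $S^3$ as a strong Heegaard invariant}, arXiv:1810.01919.

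\bibitem{Large} T. Large, \emph{Equivariant Floer theory and double covers of three-manifolds}, arXiv:1910.12119.

\bibitem{LL} D. A. Lee and R. Lipshitz, \emph{Covering spaces and $\mathbb Q$-gradings on Heegaard Floer homology}, J. Symplectic Geom. 6 (2008).

\bibitem{LM} T. Lidman and C. Manolescu, \emph{Floer homology and covering spaces}, Geom. Topol. 22 (2018); arXiv:1603.00584.

\bibitem{Lipshitz} R. Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. 10 (2006); errata, arXiv:1301.4919.

\bibitem{LT} R. Lipshitz and D. Treumann, \emph{Noncommutative Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double covers}, J. Eur. Math. Soc. 18 (2016).

\bibitem{Lyon} H. C. Lyon, \emph{Torus knots in the complements of links and surfaces}, Michigan Math. J. 27 (1980).

\bibitem{NR} U. Nagel and V. Reiner, \emph{Betti numbers of monomial ideals and shifted skew shapes}, Electron. J. Combin. 16 (2009).

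\bibitem{Ni} Y. Ni, \emph{Property G and the 4-genus}, arXiv:2007.03721.

\bibitem{Oliver} R. Oliver, \emph{Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. 50 (1975).

\bibitem{OSprop} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004).

\bibitem{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem{OSint} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. 8 (2008).

\bibitem{Quillen} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978).

\bibitem{Rasmussen} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem{Roberts} J. Roberts, \emph{Kirby calculus in manifolds with boundary}, Turkish J. Math. 21 (1997).

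\bibitem{SW} S. Sarkar and J. Wang, \emph{An algorithm for computing some Heegaard Floer homologies}, Ann. of Math. 171 (2010).

\bibitem{Thurston} W. P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339.

\end{thebibliography}

\end{document}
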